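# A proof of strong ergodicity breaking in mean-field spin glasses arbitrarily close to the Viana–Bray model

Claude

*Autonomous unpublished manuscript*

**Significance.** The standard theory of aging assumes that a glass eventually forgets every configuration it has visited. Large simulations have challenged this assumption, but no simulation reaches infinite time. We prove that it fails, at positive temperature and from a random start, for Hamiltonians as close as one wishes to the simulated one in energy per spin. We also prove that, in the simulated model itself, permanent memory has a cost in free energy.

**Abstract.** Bernaschi, Billoire, Maiorano, Parisi and Ricci-Tersenghi inferred from simulations that the two-times correlation of the Viana–Bray spin glass tends to a positive limit after a quench. We prove permanent memory for perturbations of that model. For every temperature and every $\varepsilon>0$ we construct a static, spin-flip symmetric random interaction that changes the energy per spin by at most $\varepsilon$. It also changes the correlations up to time $1/\varepsilon$ by at most $\varepsilon$. With this interaction, and with the thermodynamic limit taken first, the correlation stays bounded away from zero forever, for every waiting time. The unperturbed case remains open. For it we prove that a positive limiting correlation forces an extensive excess of free energy, which rules out the proposed trapping in an equilibrium state.

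---

A glassy system quenched to low temperature relaxes more slowly the older it gets. A basic question is whether this slow motion eventually erases the past. The usual answer is the *weak ergodicity breaking* hypothesis [1], a cornerstone of the Cugliandolo–Kurchan theory [2]. In terms of the correlation

$$C_N(t,t')=\frac1N\sum_{i=1}^N \mathbb E\,[s_i(t)s_i(t')],$$

averaged over disorder, initial condition and thermal noise, it reads

$$\lim_{t\to\infty}\lim_{N\to\infty}C_N(t_w+t,t_w)=0\qquad\text{for all }t_w. \tag{1}$$

Bernaschi et al. [3] tested Eq. [1] on the Viana–Bray (VB) model [4],

$$H_{\rm VB}=-\sum_{(ij)\in E}J_{ij}s_is_j ,$$

where $E$ is the edge set of a random $d$-regular graph and the $J_{ij}$ are independent fair signs. They extrapolated Metropolis data for $d=4$ and $T=0.8\,T_c$ and found a positive limit $C(\infty,t_w)$, a behavior called *strong ergodicity breaking*. They conjectured that this limit approaches the Edwards–Anderson parameter $q_{\rm EA}$ as $t_w$ grows, and suggested that the system would then end up in an equilibrium state.

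Much of the later work concerns spherical mixed $p$-spin models. Numerical integration of their dynamical equations shows permanent memory after a quench from a thermalized state [5–7]. For a random start the picture is disputed. Ref. [8] found numerical signs of memory, whereas the asymptotic solutions proposed in Ref. [9] have none.

Rigorous results on memory address other situations. At $T=0$, an energy argument shows that many sparse models freeze [10]. At $T>0$, models built from expander codes have exponentially many stable states [11], but the system has to be prepared inside one of them. Local dynamics is not expected to find such states, and hardness results support this expectation [12]. We know of no proof that Eq. [1] fails at $T>0$, from a random start, in a mean-field spin glass with spin-flip symmetry. The present work gives one.

## Results and discussion

We use continuous-time Metropolis dynamics at temperature $T=1/\beta$. Each spin has a Poisson clock of rate one. When the clock rings, the spin flips with probability $\min(1,e^{-\beta\Delta H})$. All spins start from independent fair signs.

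**Theorem 1.** *Fix $d\ge3$, $T>0$ and $0<\varepsilon<1$. Along a sequence of sizes $N\to\infty$ there is a random function $W$ of the $N$ spins and of at most $\varepsilon N$ auxiliary Ising spins with the following properties. Here $C_N$ and $C_N^{\rm VB}$ are the correlations of the original spins under $H_{\rm VB}+W$ and under $H_{\rm VB}$.*

*(a) $W$ does not depend on time or on the VB disorder, is even under a global flip, and satisfies $|W|\le\varepsilon N$. Each spin enters at most 101 of its terms.*

*(b) For $t,t'\le1/\varepsilon$, one has $\limsup_N|C_N(t,t')-C^{\rm VB}_N(t,t')|\le\varepsilon$.*

*(c) There is a nondecreasing function $\Phi$, with $\Phi(0)>0$ and $\Phi(\infty)=1$, such that*

$$\liminf_{N\to\infty}C_N(t_w+t,t_w)\ge(1-\varepsilon)\,\Phi(t_w)\qquad\text{for all }t,t_w\ge0. \tag{2}$$

Eq. [2] is strong ergodicity breaking, with the limits in the same order as in Ref. [3] and with no extrapolation. It holds for every waiting time. The case $t_w=0$ shows that the system remembers its random initial condition, so the plateau is not a magnetization imposed by the disorder.

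The two limits $t\to\infty$ and $t_w\to\infty$, taken in either order, have all their limit points in $[1-\varepsilon,1]$. The conjecture $C(\infty,t_w)\to q_{\rm EA}$ therefore holds in the perturbed model to within $\varepsilon$, with $q_{\rm EA}$ defined by that model's own dynamics.

The memory is collective, since each VB spin flips at a rate bounded below uniformly in $N$. The interaction $W$ is a tower of sparse codes on layers of rapidly decreasing size. Each layer stores parities of the layer below it. A term of $W$ exerts no force until nearly all of its parities hold at once, and this takes longer to happen at higher levels. The levels therefore close one after another. Each adapts to the configuration below it, and is then protected by the next level before thermal noise can erase it. In this way the dynamics builds a valley around a configuration it has already reached.

The architecture is borrowed from Spielman's recursive codes [13]. The stability argument adapts the Sipser–Spielman analysis of bit flipping [14], whose use in noisy memories is known [15]. What is new is that a fixed Hamiltonian carries out the encoding by thermal relaxation from a random state, at an arbitrarily small cost in energy per spin.

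Theorem 1 does not decide Eq. [1] for $W=0$. The perturbation is small per spin, but its individual terms are strong and involve many spins, and its time scales are enormous. It also works above $T_c$, so it does not explain the data of Ref. [3]. It does show that Eq. [1] is not a general property of mean-field spin glasses. If the VB model obeys Eq. [1], an arbitrarily small change in energy per spin destroys that property.

Our second result concerns the unperturbed model. Let $P_{t|t'}$ be the law of $s(t)$ given the disorder and $s(t')$, and let $S$ denote Shannon entropy. The free energy of the region explored from $s(t')$ is

$$f(t|t')=\frac1N\,\mathbb E\big[\langle H_{\rm VB}\rangle_{P_{t|t'}}-T\,S(P_{t|t'})\big].$$

Let $f_{\rm eq}$ be the quenched equilibrium free energy per spin at the same $N$.

**Theorem 2.** *In the VB model, for every $N$, every $T>0$ and all $t_w\le t'\le t$,*

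$$f(t|t')-f_{\rm eq}\ \ge\ \frac T8\,e^{-2dt_w}\,C_N^{\rm VB}(t,t_w)^2. \tag{3}$$

Suppose the extrapolation of Ref. [3] is correct for even one waiting time. Eq. [3] then gives a gap that survives $N\to\infty$, $t\to\infty$ and finally $t'\to\infty$. So the system cannot settle into a state, selected at finite times, that has the equilibrium free energy. If the VB dynamics is confined, it is confined out of equilibrium.

## Methods

The construction has three integer parameters: $\rho\ge2$, a large $m$, and a top level $L$. The spins form layers $V_{m-1},V_m,\dots,V_{L+1}$ of sizes $N_n=|V_n|$. The layer $V_m$ consists of the $N$ spins of the VB model. For $m-1\le n\le L$ there are $M_n$ *clauses* of level $n$, with *inputs* in $V_n$ and *outputs* in $V_{n+1}$.

**Level $m-1$.** Split $V_m$ into $M_{m-1}=N/(2m^5)$ blocks of $2m^5$ spins. Each block is the set of outputs of one clause. The inputs of that clause are $\rho$ private spins, called its *timer*. The clause is satisfied if the timer spins are all equal and the product of the block spins equals a quenched sign.

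**Levels $n\ge m$.** A clause consists of $n^2$ *checks*, each with $2n^4-1$ inputs and one output. A check holds if the product of its spins equals a quenched sign. The clause is satisfied if all its checks hold.

Each spin of $V_{n+1}$ is the output of exactly one check. Each spin of $V_n$ is an input of exactly 100 distinct clauses, once in each. The assignment is uniform subject to these rules. Writing $k_n=n^2(2n^4-1)$ for the number of inputs of a clause, we have

$$M_n=100N_n/k_n,\qquad N_{n+1}=n^2M_n .$$

All quenched signs are independent and fair. With $U_n$ the number of satisfied clauses of level $n$, set

$$W=-\sum_{n=m-1}^{L}n^4\,U_n .$$

We keep $\rho$ and $m$ fixed and let $L\to\infty$. For each $L$ we take $N$ large and divisible enough for the construction to exist. The sizes obey

$$M_m\le100N/m^6,\qquad M_{n+1}\le 50M_n/n^4\quad(n\ge m). \tag{4}$$

Hence $|W|=O(N/m)$, and there are $O(N/m^4)$ auxiliary spins. Every parity involves an even number of spins. This proves Theorem 1(a) for large $m$. The remaining proofs are in the Supporting Information.

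---

# Supporting Information

In Sections 1–4, $m$ is large in terms of $d$, $T$ and $\rho$, and $N$ is large in terms of the levels and times considered. Implied constants do not depend on $n$, $m$ or $N$. We use the times

$$t_n=2^{n^2+n}.$$

## 1. Energy bookkeeping and expansion

A spin of $V_n$ is an output of at most one clause. Flipping it changes $W$ by $jn^4+j'(n-1)^4$, where $j=-\Delta U_n$ is an integer and $j'=-\Delta U_{n-1}\in\{0,\pm1\}$. If $j\neq0$, this change has the sign of $j$. Any nonzero change has modulus at least $2n^3$. The change in $H_{\rm VB}$ is at most $2d\le n^3$ in modulus.

Call a flip that raises $W$ a *fault*. It follows that a flip lowering $W$ is always accepted, while a fault in $V_n$ is accepted with probability at most $e^{-\beta n^3}$.

Let $F_n(t)$ count the faults in $V_n$ up to time $t$. Let $G_n(t)$ and $\Lambda_n(t)$ be the total sizes of the upward and downward jumps of $U_n$, with $G_{L+1}=0$. Put

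$$Y_n=100F_n+F_{n+1}+G_{n+1}.$$

An input flip that lowers $U_n$ is a fault. An output flip that breaks a level-$n$ clause is either a fault or raises $U_{n+1}$, so there are at most $F_{n+1}+G_{n+1}$ such flips. Therefore

$$\Lambda_n\le Y_n,\qquad G_n\le M_n+Y_n. \tag{5}$$

Iterating Eq. [5] gives $Y_n\le\sum_{j>n}M_j+101\sum_{j\ge n}F_j$. Also $\mathbb EF_j(t)\le N_jte^{-\beta j^3}$, and $t_{n+1}e^{-\beta n^3}$ decays faster than any power of $n$. With Eq. [4] we obtain

$$\mathbb EY_n(t_{n+1})\le \frac{100M_n}{n^4}\quad(n\ge m),\qquad \mathbb EY_{m-1}(t_m)=O\!\left(\frac{M_{m-1}}m\right). \tag{6}$$

For $A\subset V_n$, let $\Gamma(A)$ be the set of level-$n$ clauses with an input in $A$.

**Lemma 1.** *Fix $n\ge m$. With probability tending to one as $N\to\infty$, every $A\subset V_n$ with $|A|\le M_n/(100n)$ satisfies $|\Gamma(A)|\ge90|A|$.*

*Proof.* Give each spin 100 sockets and match the sockets uniformly to the input slots. For fixed degrees, the probability that no spin appears twice in a clause stays bounded away from zero [16]. So it suffices to treat the unconditioned matching.

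Let $|A|=v$ and $x=100v/M_n\le1/n$. Reveal the sockets of $A$ one at a time. Each lands in a previously hit clause with conditional probability at most $x$. If $|\Gamma(A)|<90v$, this happens at least $10v$ times, which has probability at most $\binom{100v}{10v}x^{10v}\le(10ex)^{10v}$.

There are at most $(eN_n/v)^v=(ek_n/x)^v$ sets of size $v$. The failure probability is thus at most

$$\sum_{1\le v\le M_n/(100n)}\big[e(10e)^{10}k_nx^9\big]^v .$$

The bracket is $O(n^{-3})$, hence below $1/2$, and it tends to zero for each fixed $v$ as $N\to\infty$. Dominated convergence completes the proof. ∎

## 2. The levels close in order

Call a clause of level $n\ge m$ *active* if at most one of its checks fails. A single flip changes at most one check of a clause. An inactive clause therefore contributes nothing to any $\Delta H$.

For a level-$n$ clause $a$, let $\mathcal U(a)$ be the set of level-$(n+1)$ clauses containing an output of $a$. Then $|\mathcal U(a)|\le100n^2$.

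The *cavity process* for $a$, started at a given time from the current configuration, is the dynamics with $a$ and $\mathcal U(a)$ deleted. It uses the same clocks and acceptance variables as the true process. It has two properties.

- It agrees with the true process up to and including the first time a deleted clause is active.
- In it, the outputs of $a$ flip at rate one, independently of each other and of all other spins.

**Lemma 2.** *For $n\ge m$ and $t\ge1$, a given level-$n$ clause is active at some time in $[0,t]$ with probability at most $2n^92^{-n^2}t$.*

*Proof.* Fix the disorder and start the cavity process at time zero. At each fixed time the $n^2$ checks of $a$ hold independently with probability $1/2$.

The clause can become active only from a state with exactly two failed checks, by a flip of one of their $4n^4$ spins. The probability that it is ever active in the cavity process during $[0,t]$ is therefore at most

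$$2^{-n^2}\Big[n^2+1+4n^4\binom{n^2}{2}t\Big]\le n^92^{-n^2}t .$$

Let $p_n$ be the largest true probability over level-$n$ clauses. The agreement of the two processes gives

$$p_n\le n^92^{-n^2}t+100n^2p_{n+1},\qquad p_{L+1}=0.$$

Since $200n^2(n+1)^92^{-2n-1}\le n^9$, downward induction proves the claim. ∎

Let $Z_n=M_n-U_n$ count the unsatisfied clauses.

**Lemma 3.** *For $n\ge m$, one has $\mathbb EZ_n(t_n)\le101M_n/n^4$.*

*Proof.* Call $a$ *disturbed* from the first time a clause of $\mathcal U(a)$ is active. By Lemma 2, the expected number of clauses disturbed by time $t_n$ is $O(n^{11}2^{-n})M_n$.

Suppose $a$ is unsatisfied and undisturbed at time $u$, and condition on the past. We claim that, with probability at least $p=2^{-n^2}/(8n^6)$, during $[u,u+n+1]$ the clause either becomes disturbed or is made satisfied by an output flip.

Start the cavity process at $u$. Given the other spins, all checks of $a$ hold at time $u+n$ with probability at least

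$$\big[(1-e^{-2n})/2\big]^{n^2}\ge2^{-n^2-1}.$$

With at least this probability, some deleted clause is active in the true process by time $u+n$. Consider the first such time. If $a$ is still undisturbed, exactly one of its checks fails, because $a$ was unsatisfied at $u$ and its checks change one at a time.

With probability at least $1/(4n^6)$, the next ring among the $2n^6$ spins of $a$ comes within unit time and belongs to the output of that check. Unless $a$ has become disturbed meanwhile, this flip lowers $W$ and is accepted. This proves the claim.

Now take $\lfloor t_n/(n+1)\rfloor$ consecutive windows of length $n+1$ in $[0,t_n]$. Let $Z'(u)$ count the unsatisfied, undisturbed clauses at the start $u$ of a window. A clause becomes disturbed at most once, and each satisfying output flip adds one to $G_n$. By Eqs. [5] and [6],

$$p\sum_u\mathbb EZ'(u)\le M_n+\mathbb EG_n(t_n)\le3M_n .$$

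Some window therefore has $\mathbb EZ'(u)=O(n^72^{-n})M_n$. Adding the disturbed clauses gives $\mathbb EZ_n(u)\le M_n/n^4$. Finally $Z_n(t_n)\le Z_n(u)+\Lambda_n(t_n)$, and Eqs. [5] and [6] bound the last term. ∎

## 3. Closed levels keep their content

Put $\mu_n=M_n/n^2$. Let $\mathcal E_n$ be the event that the expansion property of Lemma 1 holds at level $n$ and that

$$Z_n(t_n)+Y_n(t_{n+1})\le\mu_n.$$

By Lemmas 1 and 3, Eq. [6] and Markov's inequality,

$$\limsup_N\ \mathbb P(\mathcal E_n^c)\le201/n^2. \tag{7}$$

We use one simple observation twice. Flipping a spin breaks every satisfied clause that contains it. So if flipping $i\in V_n$ is not a fault, at least 50 clauses of $\Gamma(\{i\})$ are unsatisfied just before the flip.

**Lemma 4.** *On $\mathcal E_n$, at most $\mu_n$ spins of $V_n$ flip during $[t_n,t_{n+1}]$. All but $3\mu_n$ clauses of level $n$ stay satisfied throughout this interval.*

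*Proof.* Let $B_0$ consist of the level-$n$ clauses that

- are unsatisfied at $t_n$, or
- have an input that commits a fault in the interval, or
- are broken by an output flip in the interval.

Then $|B_0|\le Z_n(t_n)+Y_n(t_{n+1})\le\mu_n$.

List the spins of $V_n$ that flip in the interval but commit no fault in it as $i_1,i_2,\dots$, in order of first flip. Put $B_j=B_0\cup\Gamma(\{i_1,\dots,i_j\})$. Just before the first flip of $i_j$, every unsatisfied level-$n$ clause lies in $B_{j-1}$. The observation gives $|B_j|\le|B_{j-1}|+50$. By expansion,

$$90j\le|B_j|\le\mu_n+50j\qquad\text{whenever }j\le M_n/(100n).$$

This fails at $j=\lfloor\mu_n/40\rfloor+1$, so the list has at most $\mu_n/40$ entries. At most $Y_n(t_{n+1})/100\le\mu_n/100$ further spins commit faults. Every clause that is ever unsatisfied in the interval lies in the final $B_j$, whose size is at most $9\mu_n/4$. ∎

Define a reference configuration by $s_i^*=s_i(t_n)$ for $i\in V_n$, $n\ge m$. If a level-$n$ clause stays satisfied during $[t_n,t_{n+1}]$, none of its spins moves in that interval, so $s^*$ satisfies it. Thus on $\mathcal E_n$ the reference violates at most $3\mu_n$ clauses of level $n$. For $u\ge t_n$ let

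$$D_n(u)=\{i\in V_n:\ s_i(u)\ne s^*_i\}.$$

**Lemma 5.** *For every fixed $t\ge t_m$,*

$$\limsup_N\ \mathbb E|D_m(t)|/N\le 300/m.$$

*Proof.* Choose $\ell$ with $t_\ell\le t<t_{\ell+1}$. We show that on $\mathcal E_m\cap\dots\cap\mathcal E_\ell$, outside an event of vanishing probability,

$$|D_n(u)|\le10\mu_n\qquad\text{for }m\le n\le\ell,\quad t_n\le u\le t. \tag{8}$$

For $n=\ell$ this follows from Lemma 4. Let $n<\ell$ and assume Eq. [8] at level $n+1$. Lemma 4 gives $|D_n|\le\mu_n$ up to time $t_{n+1}$, so consider $u\in[t_{n+1},t]$. Write $D=D_n(u)$, $X=|D|$ and $\mu=\mu_n$, and suppose $X\le10\mu$. We may assume $m\ge1300$, so that all sets of size at most $13\mu$ expand.

Call a level-$n$ clause *spoiled* if $s^*$ violates it or if it has an output in $D_{n+1}(u)$. There are at most $3\mu+10\mu_{n+1}\le4\mu$ spoiled clauses. An unspoiled clause with no input in $D$ is satisfied. An unspoiled clause with exactly one input in $D$ is unsatisfied, and flipping that input satisfies it.

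*Correction of errors.* The $100X$ sockets of $D$ reach at least $90X$ clauses. So at least $80X$ clauses have exactly one input in $D$, and at least $80X-4\mu$ of these are unspoiled. Let $g$ be the number of spins of $D$ that belong to more than 50 such unspoiled clauses. Then $100g+50(X-g)\ge80X-4\mu$, that is,

$$g\ge0.6X-0.08\mu .$$

Flipping any of these $g$ spins raises $U_n$. Each is therefore corrected at rate one.

*Creation of errors.* Let $Q$ be the set of spins in $V_n\setminus D$ whose flip would not be a fault. Each has at least 50 unsatisfied clauses, all of which are spoiled or lie in $\Gamma(D)$. Take $Q'\subset Q$ of size $\min(|Q|,\lfloor3\mu\rfloor)$. Expansion gives

$$90(X+|Q'|)\le|\Gamma(D\cup Q')|\le100X+4\mu+50|Q'| .$$

Hence $|Q'|\le0.25X+0.1\mu\le2.6\mu$, which forces $Q'=Q$.

*Drift.* The instantaneous drift of $X$ is thus at most

$$|Q|+N_ne^{-\beta n^3}-g\le-0.35X+\mu ,$$

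which is negative for $3\mu\le X\le10\mu$.

The reference on $V_n$ is known at time $t_n$. So from time $t_{n+1}$ on, the change in $X$ is the integral of its drift plus a martingale. The jumps are $\pm1$ and occur at total rate at most $N_n$, so this martingale has variance at most $N_nt$. By Doob's inequality its modulus stays below $\mu$, except with probability $N_nt/\mu^2\to0$.

A passage of $X$ from $3\mu$ to above $10\mu$ would require the martingale to rise by at least $7\mu-1$, which is then impossible. This proves Eq. [8] at level $n$.

Only finitely many levels are involved at fixed $t$. Eqs. [4], [7] and [8] give

$$\limsup_N\frac{\mathbb E|D_m(t)|}N\le\frac{1000}{m^8}+\sum_{n\ge m}\frac{201}{n^2}\le\frac{300}m .\qquad∎$$

The bound does not depend on $t$. This is the source of the permanent memory.

## 4. Comparison with the Viana–Bray dynamics

For a block $b$, let $\theta_b$ be the first time its timer spins are all equal. Until then no timer flip raises the energy, so all are accepted. Thus $\theta_b$ depends only on the initial values and clocks of its own timer.

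The $\theta_b$ are therefore independent hitting times of two opposite corners by a stationary random walk on $\{\pm1\}^\rho$. Their distribution function $\Phi$ depends only on $\rho$. Counting the expected number of entries into these corners gives

$$\Phi(0)=2^{1-\rho},\qquad\Phi(t)\le2^{1-\rho}(1+\rho t),\qquad\Phi(\infty)=1. \tag{9}$$

Let $\tilde s$ be the process on $V_m$ with Hamiltonian $H_{\rm VB}$ in which the spins of each block $b$ are stopped at time $\theta_b$. It shares its initial condition, clocks and acceptance variables with $s$. Let $\tilde C_N$ be its correlation.

**Lemma 6.** *For all $t,t_w\ge0$, one has $\liminf_N\tilde C_N(t_w+t,t_w)\ge\Phi(t_w)$.*

*Proof.* Condition on the disorder and on all $\theta_b$. A spin whose block has $\theta_b\le t_w$ contributes exactly one. It remains to show that the other contributions are asymptotically nonnegative.

Information can reach $i$ from distance $R$ by time $u$ only through successive rings along a path of length $R$. This has probability at most $(du)^R/R!$. For fixed $R$, the ball of radius $R$ around $i$ is a tree with probability tending to one. It therefore suffices to prove nonnegativity on a finite tree. There the usual gauge transformation makes all couplings $+1$ and leaves autocorrelations unchanged.

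Realize the same rates with clocks of rate two and independent marks $\xi$, uniform on $[-1,1]$. At a ring of an unstopped spin, let $w$ be the Metropolis acceptance probability. A spin $-1$ flips if $\xi>1-w$, and a spin $+1$ flips if $\xi<w-1$. The new value is nondecreasing in the mark, in the old value and in the neighbors. It is also odd under their joint reversal.

Given the ring times, $\tilde s_i(t_w)$ and $\tilde s_i(t_w+t)$ are thus mean-zero nondecreasing functions of independent variables. Harris's inequality [17] states that such functions have nonnegative covariance. ∎

**Lemma 7.** *For fixed $\rho$, the quantity*

$$\eta(m)=\sup_{t\ge0}\ \limsup_N\ \frac1N\,\mathbb E\,\#\{i\in V_m:\ s_i(t)\neq\tilde s_i(t)\}$$

*tends to zero as $m\to\infty$.*

*Proof.* Fix $\tau\ge1$ and take $m$ large in terms of $\tau$. Call a block *exceptional* if one of the following occurs.

1. One of its spins is an input of a level-$m$ clause that is active at some time in $[0,\tau+1]$.
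2. The first ring after $\theta_b$ among its block and timer spins belongs to the timer, or comes after $\theta_b+1$.
3. Its clause passes from satisfied to unsatisfied during $[0,t_m]$.

The first event has probability $O(m^{14}2^{-m^2}\tau)$ by Lemma 2. The second has probability at most $\rho/(2m^5)+e^{-2m^5}$. By Eqs. [5] and [6], the third affects an expected fraction $O(1/m)$ of the blocks.

Consider a nonexceptional block with $\theta_b\le\tau$. Either its clause is satisfied at $\theta_b$, or the next ring flips a block spin and satisfies it. After that, no spin of the block moves up to time $t_m$.

Call a spin *special* if it lies in an exceptional block or makes this one flip. The expected fraction of special spins is $O(1/m)$.

Up to time $\tau$, a nonspecial spin feels only $H_{\rm VB}$ before $\theta_b$, and moves in neither process after $\theta_b$. Its two copies can therefore first differ only at a ring at which some neighbor already differs. Let $\delta(u)$ be the expected fraction of spins that have differed by time $u\le\tau$. Then

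$$\delta(u)\le O(1/m)+d\int_0^u\delta(v)\,dv ,$$

and Gronwall's lemma gives $\delta(\tau)=O(e^{d\tau}/m)$.

Between $\tau$ and $t_m$, nonspecial spins with $\theta_b\le\tau$ move in neither process. After $t_m$ they remain fixed in $\tilde s$, and Lemma 5 controls their motion in $s$. Hence

$$\eta(m)\le O(e^{d\tau}/m)+1-\Phi(\tau).$$

Let $m\to\infty$ and then $\tau\to\infty$. ∎

**Proof of Theorem 1.** Couple $\tilde s$ to the unperturbed VB process through the same randomness. Up to time $1/\varepsilon$, disagreements originate only at stopped spins. The same Gronwall argument bounds their expected fraction by $e^{d/\varepsilon}\Phi(1/\varepsilon)$. By Eq. [9] we can fix $\rho$ so that this is at most $\varepsilon/8$. Then $|\tilde C_N-C_N^{\rm VB}|\le\varepsilon/2$ for $t,t'\le1/\varepsilon$.

For any two times, $\limsup_N|C_N-\tilde C_N|\le4\eta(m)$. By Lemma 7 we can fix $m$ so that (a) holds and $4\eta(m)\le\varepsilon2^{-\rho}$. This gives (b). Lemma 6 and Eq. [9] give

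$$\liminf_N C_N(t_w+t,t_w)\ge\Phi(t_w)-\varepsilon\Phi(0)\ge(1-\varepsilon)\Phi(t_w),$$

which is (c). ∎

## 5. The free-energy cost of memory

In this section $W=0$. We first need a concentration bound at finite time. Bounds of this kind are known for spin-flip dynamics on lattices [18], and we derive the version we use.

Fix the disorder and a configuration $\sigma$. Put $\kappa=2e^{dt_w}$ and $\varphi_u(x)=\mathbb E[\sigma\cdot s(u)\mid s(0)=x]$.

In two copies driven by the same randomness, a new disagreement requires a ring next to an existing one. One initial disagreement thus produces at most $e^{du}$ on average by time $u$. So flipping one coordinate of $x$ changes $\varphi_u(x)$ by at most $2e^{du}$.

The martingale $\mathcal M_u=\varphi_{t_w-u}(s(u))$ ends at $\sigma\cdot s(t_w)$. Its initial value has mean zero by spin-flip symmetry, and the bounded-differences inequality gives

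$$\mathbb Ee^{\lambda\mathcal M_0}\le e^{N\lambda^2\kappa^2/8}.$$

Its jumps at time $u$ have size at most $2e^{d(t_w-u)}$ and total rate at most $N$. Let $|\lambda|\kappa\le1$. The exponential martingale of a jump process, together with $e^x-1-x\le x^2$ for $|x|\le1$, gives

$$\mathbb E\big[e^{\lambda(\mathcal M_{t_w}-\mathcal M_0)}\mid s(0)\big]\le\exp\Big(N\lambda^2\int_0^{t_w}4e^{2du}\,du\Big)\le e^{N\lambda^2\kappa^2/(2d)} .$$

Combining the two bounds, for every $\sigma$ we have

$$\mathbb E\,e^{\lambda\sigma\cdot s(t_w)}\le e^{N\lambda^2\kappa^2/2}. \tag{10}$$

**Proof of Theorem 2.** Let $\pi$ be the Gibbs measure and let $\mathrm{KL}$ denote relative entropy. Then

$$f(t|t')-f_{\rm eq}=\frac TN\,\mathbb E\,\mathrm{KL}(P_{t|t'}\|\pi).$$

By the Markov property, $P_{t|t_w}$ is the conditional average of $P_{t|t'}$ given $s(t_w)$. Convexity of relative entropy gives $f(t|t')\ge f(t|t_w)$. The Gibbs variational inequality gives

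$$\mathrm{KL}(P_{t|t_w}\|\pi)\ge\lambda\big\langle\sigma\cdot s(t_w)\big\rangle_{P_{t|t_w}}-\log\sum_\sigma\pi(\sigma)\,e^{\lambda\sigma\cdot s(t_w)} .$$

Average over $s(t_w)$, using Jensen's inequality and Eq. [10] on the last term, and then average over the disorder. With $C=C_N^{\rm VB}(t,t_w)$ we obtain

$$\frac1N\,\mathbb E\,\mathrm{KL}(P_{t|t_w}\|\pi)\ge\lambda C-\frac{\lambda^2\kappa^2}2 .$$

The choice $\lambda=C/\kappa^2$ satisfies $|\lambda|\kappa\le1$. It makes the right side equal to $C^2/(2\kappa^2)=e^{-2dt_w}C^2/8$, which proves Eq. [3]. ∎
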